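\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Qbar}{\bar{\mathbb Q}}
\newcommand{\bx}{\mathbf x}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Linear Combinations of Powers with Coefficients of Linear Height]{Linear Combinations of Powers with Coefficients of Linear Height: a Sharp Form of a Theorem of Kulkarni, Mavraki and Nguyen}
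\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field of degree $d$, let $\alpha_1,\ldots,\alpha_k$ be algebraic numbers, and let $\theta\in(0,1)$. Kulkarni, Mavraki and Nguyen described the solutions of $\Vert q_1\alpha_1^n+\cdots+q_k\alpha_k^n\Vert_{\Z}<\theta^n$ in which the $q_i\in K^*$ have logarithmic height $o(n)$. We find how large the heights may be. For $S$-integral coefficients, their description holds as soon as the distance to the nearest integer is exponentially smaller than $1/M$, where $M$ is the Mahler measure of $(q_1,\ldots,q_k)$, provided that $M$ is exponentially smaller than $C^n$. The constant $C>1$ is explicit and depends only on the $\alpha_i$. Neither the exponent of $M$ nor the constant $C$ can be improved in general. In particular, for $\theta\geq 1/C$ one may replace $o(n)$ by $\delta n$ for every $\delta<\log(1/\theta)/(dk)$, and this is sharp for all $d$ and $k$. For coefficients with arbitrary denominators and $\theta$ close to $1$, we obtain the optimal $\delta$ up to a factor $O(\log(2dk))$.
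\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We regard $\Qbar$ as a subfield of $\mathbb C$ and write $G_{\Q}=\Gal(\Qbar/\Q)$ and $\N=\{1,2,\ldots\}$. The absolute Weil height is $H$, and $h=\log H$. For $x\in\mathbb C$ we put
$$\Vert x\Vert_{\Z}=\min_{p\in\Z}|x-p|.$$

Mahler \cite{Ma} showed that if $\alpha>1$ is rational but not an integer and $\theta\in(0,1)$, then $\Vert\alpha^n\Vert_{\Z}<\theta^n$ has only finitely many solutions. Corvaja and Zannier \cite{CZ04} proved the same for every real algebraic $\alpha>1$ none of whose powers is a Pisot number. Kulkarni, Mavraki and Nguyen \cite{KMN} then treated sums of several powers with varying coefficients. Their theorem uses the following terms.

\begin{definition}
A tuple $(\beta_1,\ldots,\beta_k)$ of distinct non-zero algebraic numbers is non-degenerate if no $\beta_i/\beta_j$ with $i\neq j$ is a root of unity. It is pseudo-Pisot if the sum of all the distinct conjugates of $\beta_1,\ldots,\beta_k$ lies in $\Z$, and those conjugates that are not among the $\beta_i$ have modulus less than $1$. A function $f:\N\to(0,\infty)$ is sublinear if $f(n)/n\to0$.
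\end{definition}

For the whole paper, fix a number field $K$, a sublinear function $f$, and a non-degenerate tuple $(\alpha_1,\ldots,\alpha_k)$ with $|\alpha_i|\geq1$ for every $i$.

\begin{theorem}[{Kulkarni--Mavraki--Nguyen \cite[Theorem 1.4]{KMN}}]\label{thm:KMN}
Let $\theta\in(0,1)$. All but finitely many $(n,q_1,\ldots,q_k)\in\N\times(K^*)^k$ with
$$\Big\Vert\sum_{i=1}^kq_i\alpha_i^n\Big\Vert_{\Z}<\theta^n\quad\text{and}\quad\max_ih(q_i)<f(n)$$
have the following properties, where $\sigma\in G_{\Q}$ and $1\leq i,j\leq k$ are arbitrary.
\begin{itemize}
\item[(i)] $(q_1\alpha_1^n,\ldots,q_k\alpha_k^n)$ is pseudo-Pisot.
\item[(ii)] $\alpha_i$ is an algebraic integer.
\item[(iii)] $\sigma(q_i\alpha_i^n)=q_j\alpha_j^n$ exactly when $\sigma(\alpha_i)/\alpha_j$ is a root of unity.
\item[(iv)] If none of $\sigma(\alpha_i)/\alpha_1,\ldots,\sigma(\alpha_i)/\alpha_k$ is a root of unity, then $|\sigma(\alpha_i)|<1$.
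\end{itemize}
\end{theorem}

A diagonal argument shows that $f(n)$ may be replaced by $\delta n$ for some $\delta>0$, but it gives no value of $\delta$. In the other direction, Dirichlet's box principle produces solutions without any structure once the heights are large enough. We show that for integral coefficients the theorem remains true right up to Dirichlet's bound. The size of the coefficients is measured as follows.

\begin{definition}
For $\bx=(x_1,\ldots,x_r)\in K^r$, consider the primitive polynomial in $\Z[T]$ of least degree that vanishes at $x_1,\ldots,x_r$. Let $m(\bx)$ be its degree and $M(\bx)$ its Mahler measure. Given a finite set $P$ of primes, let $D_P(\bx)$ be the least $D\in\N$ such that every $Dx_j$ is integral at the primes not above $P$.
\end{definition}

Thus $M(\bx)=\prod_\xi H(\xi)$, where $\xi$ runs over the $m(\bx)$ distinct conjugates of the $x_j$. Also $D_P(\bx)\leq M(\bx)$.

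\begin{definition}\label{def:admissible}
Let $\Gamma$ be the group generated by all the conjugates of $\alpha_1,\ldots,\alpha_k$. For $\gamma\in\Gamma$, put $H^*(\gamma)=H(\gamma)$ if $\gamma$ is an algebraic integer. Otherwise put $H^*(\gamma)=a^{1/\deg\gamma}$, where $a\geq2$ is the leading coefficient of the minimal polynomial of $\gamma$ over $\Z$. A real number $C>1$ is admissible if $C\leq H^*(\gamma)$ for every $\gamma\in\Gamma$ that is not a root of unity.
\end{definition}

By the theorems of Northcott and Kronecker, an admissible $C$ can be computed from $[\Q(\Gamma):\Q]$ alone. If the $\alpha_i$ are rational, then $C=2$ is admissible. If $k=1$ and $\alpha_1=a/b$ in lowest terms with $a>b\geq2$, then $C=b$ is admissible. We fix an admissible $C$.

Finally, we say that $\bx\in K^r$ \emph{represents} $(n,q_1,\ldots,q_k)$ if
$$q_i=\sum_{j=1}^r\lambda_{ij}x_j\quad(1\leq i\leq k)\qquad\text{with }\lambda_{ij}\in K,\ h(\lambda_{ij})<f(n).$$
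The case to keep in mind is $\bx=(q_1,\ldots,q_k)$. Our main result is the following.

\begin{theorem}\label{thm:A}
Let $r\in\N$, let $\theta\in(0,1)$, and let $P$ be a finite set of primes. Let $\cM$ be the set of $(n,q_1,\ldots,q_k)\in\N\times(K^*)^k$ represented by some $\bx\in K^r$ with
\begin{equation}\label{eq:A}
M(\bx)\,D_P(\bx)^{m(\bx)}\max\Big\{\Big\Vert\sum_{i=1}^kq_i\alpha_i^n\Big\Vert_{\Z},\ C^{-n}\Big\}<\theta^n.
\end{equation}
Then all but finitely many elements of $\cM$ have properties \textup{(i)--(iv)}.
\end{theorem}

Theorem \ref{thm:KMN} is the case $\bx=(1)$, since one may assume $\theta>1/C$ there. For a new instance, let $\varepsilon>0$. Then for all large $n$ and all integers $q_1,q_2$ with $0<|q_1q_2|<2^{(1-\varepsilon)n}$,
$$\Vert q_1(3/2)^n+q_2(5/3)^n\Vert_{\Z}>e^{-\varepsilon n}|q_1q_2|^{-1}.$$

When the denominators are unrestricted, the factor in front of the maximum in \eqref{eq:A} can be as large as $M(\bx)^{m(\bx)+1}$. Our second theorem lowers this exponent from linear to logarithmic in the degree.

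\begin{theorem}\label{thm:B}
Let $r,m\in\N$ and $\theta\in(0,1)$. Put $N=\lceil\log_2(m+1)\rceil$ and $C_m=C^{1/(2N)^m}$. Let $\cM$ be the set of $(n,q_1,\ldots,q_k)\in\N\times(K^*)^k$ represented by some $\bx\in K^r$ with $m(\bx)\leq m$ and
\begin{equation}\label{eq:B}
M(\bx)^{6N}\max\Big\{\Big\Vert\sum_{i=1}^kq_i\alpha_i^n\Big\Vert_{\Z},\ C_m^{-n}\Big\}<\theta^n.
\end{equation}
Then all but finitely many elements of $\cM$ have properties \textup{(i)--(iv)}.
\end{theorem}

In the format of Theorem \ref{thm:KMN}, these results read as follows.

\begin{corollary}\label{cor:1}
Let $d=[K:\Q]$. Theorem \ref{thm:KMN} remains true with $\delta n$ in place of $f(n)$ in each of the following cases.
\begin{itemize}
\item[(a)] The $q_i$ are required to be integral outside a fixed finite set of primes, and
$$\delta<\frac{\min\{\log(1/\theta),\log C\}}{dk}.$$
\item[(b)] The $q_i\in K^*$ are arbitrary, and
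$$\delta<\frac{\min\{\log(1/\theta),\log C\}}{dk(dk+1)}\quad\text{or}\quad
\delta<\frac{\min\{\log(1/\theta),\log C_{dk}\}}{6dk\lceil\log_2(dk+1)\rceil}.$$
\end{itemize}
\end{corollary}

The bound in (a) is an exact threshold, for every $d$ and $k$.

\begin{corollary}\label{cor:2}
Suppose that $K\subset\mathbb R$ has degree $d$, that the $\alpha_i$ are real, and that none of them is an algebraic integer. Let $1/C\leq\theta<1$ and $\delta_0=\log(1/\theta)/(dk)$. Then the system
$$\Big\Vert\sum_{i=1}^kq_i\alpha_i^n\Big\Vert_{\Z}<\theta^n,\qquad\max_ih(q_i)<\delta n,\qquad n\in\N,\quad q_i\in\cO_K\setminus\{0\},$$
has finitely many solutions if $\delta<\delta_0$. If $\delta>\delta_0$, it has a solution for every large $n$.
\end{corollary}

\begin{remark}
Each ingredient of \eqref{eq:A} is needed. By Corollary \ref{cor:2}, the exponent $1$ of $M(\bx)$ cannot be lowered. For $k=1$ and $\alpha_1=a/b$ as above, the choice $q_1=b^n$ shows that $C=b$ cannot be enlarged. Finally, take $k=1$, $\alpha_1=1$ (so that every $C$ is admissible), $P=\emptyset$ and $q_1=\sqrt2\,x$. Let $x=v/u$, where $u/v$ is a convergent of $\sqrt2$, and let $n=\lfloor\log u\rfloor$. Then $M(x)=D_P(x)=u$ and $\Vert q_1\Vert_{\Z}\ll u^{-2}$, while (iii) fails. So the exponent of $D_P$ cannot be lowered when $m(\bx)=1$.
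\end{remark}

For arbitrary denominators we do not obtain the exact threshold. In the situation of Corollary \ref{cor:2} with $\theta\geq1/C_{dk}$, we only place it between $\delta_0/(6\lceil\log_2(dk+1)\rceil)$ and $\delta_0$. As in the earlier results, the finite exceptional sets are ineffective.

Coefficients of large height have previously been allowed in the form of a single common factor $q\in\N$. The Main Theorem of \cite{CZ04}, applied to $\lambda q\alpha^n$, requires a distance smaller than $\theta^nq^{-\deg\alpha-\varepsilon}$. The closest work is that of Kumar and Prasad \cite{KP}. They extend Theorem \ref{thm:KMN} to $q_i=\lambda_iq$ with $h(\lambda_i)<f(n)$, assuming that the distance is non-zero and smaller than $\theta^nq^{-\deg\alpha_1-\cdots-\deg\alpha_k-\varepsilon}$, and they obtain (ii) for at least one $i$. Nair, Kumar and Rout \cite{NKR} treat sums of $S$-units, and Bhat \cite{Bh} treats inhomogeneous systems. In both papers the exponent of $q$ again grows with the degree. Theorem \ref{thm:A} with $\bx=(q)$ reduces the exponent in \cite{KP} to $1$ and gives (ii) for every $i$, in the range $q<(\theta C)^n$. The cited theorems also allow larger $q$, about which ours say nothing.

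As in \cite{CZ04} and \cite{KMN}, we conjugate the given inequality so as to use it at every archimedean place, and we aim to express the nearest integer as a power sum. We apply the Subspace Theorem to multiples of our linear forms by a large box of monomials in the conjugates of the $\alpha_i^n$. Multiplication by many monomials is a device we take from Ru and Vojta \cite{RV}, Corvaja and Zannier \cite{CZ02}, and Bugeaud, Corvaja and Zannier \cite{BCZ}. Here it yields one inequality, Proposition \ref{prop:main}, which gives both the optimal exponent and a bound for the height of any exceptional relation. For Theorem \ref{thm:B} we also multiply by monomials in the conjugates of the $x_j$. Lemma \ref{lem:growth} shows that logarithmic degree in each variable is enough, whatever algebraic relations these numbers satisfy.

\section{Some consequences of the Subspace Theorem}\label{sec:subspace}

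Let $L$ be a finite Galois extension of $\Q$ containing $K$ and $\Gamma$, and let $G=\Gal(L/\Q)$. For a place $v$ of $L$ above a place $u$ of $\Q$, put $|x|_v=|\mathrm N_{L_v/\Q_u}(x)|_u^{1/[L:\Q]}$. The product formula holds, and $h(x)=\sum_v\log^+|x|_v$. For a non-zero vector $\mathbf z$, put $|\mathbf z|_v=\max_j|z_j|_v$ and $H(\mathbf z)=\prod_v|\mathbf z|_v$. For real $t$ we write $t^+=\max\{t,0\}$.

Let $S$ be a finite $G$-stable set of places, containing the archimedean ones, such that $\Gamma$ consists of $S$-units. We use the theorem of Schmidt and Schlickewei in the following form \cite[Chapter 7]{BG}.

\begin{theorem}\label{thm:subspace}
Let $\rho\geq2$ and $\varepsilon>0$. For $v\in S$, let $L_{v1},\ldots,L_{v\rho}$ be linearly independent linear forms in $\rho$ variables over $L$. Then the non-zero $\mathbf z\in L^\rho$ with
$$\prod_{v\in S}\prod_{j=1}^\rho|L_{vj}(\mathbf z)|_v\cdot\prod_{v\notin S}|\mathbf z|_v^{\rho}\leq H(\mathbf z)^{-\varepsilon}$$
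lie in finitely many proper subspaces of $L^\rho$.
\end{theorem}

To avoid repeated passage to infinite subsets, we work with an ultrafilter. Let $\cI$ be an infinite set, let $n:\cI\to\N$ be a function with finite fibres, and let $\cU$ be a non-principal ultrafilter on $\cI$. Limits over $\cI$ are taken along $\cU$, and ``almost everywhere'' means on a member of $\cU$. In the field $L^{\cI}/\cU$ consider the subfields
$$\cL=\{x:\ \lim h(x)/n<\infty\},\qquad\cF=\{x:\ \lim h(x)/n=0\}.$$
Then $L\subset\cF\subset\cL$, and $G$ acts termwise on all three. Unless stated otherwise, spans, dimensions and tensor products are over $\cF$, and a \emph{space} is a non-zero finite-dimensional $\cF$-subspace of $\cL$. Let $R\subset\cL$ be the span of the elements $\gamma^n$ with $\gamma\in\Gamma$. It is a $G$-stable ring.

For $x\in\cL$ and $v\in S$, put
$$\ell_v(x)=\lim\frac{\log|x|_v}{n},\qquad\ell(x)=\lim\frac{\log|x|}{n},\qquad \ell_v^+(x)=\ell_v(x)^+ .$$
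The functions $\ell_v$ and $\ell$ are homomorphisms $\cL^*\to\mathbb R$ that vanish on $\cF^*$, and they take the value $-\infty$ at $0$. They are ultrametric: $\ell_v(x+y)\leq\max\{\ell_v(x),\ell_v(y)\}$, and likewise for $\ell$. For a finite set $X\subset\cL$ with a non-zero element, put
$$\ell^S(X)=\lim\frac1n\sum_{v\notin S}\log\max_{x\in X}|x|_v.$$
If $X'$ lies in the $R$-module generated by $X$, then $\ell^S(X')\leq\ell^S(X)$. Indeed, the $\gamma^n$ are $S$-units, and a coefficient from $\cF$ contributes at most its height, which is $o(n)$. In particular, we may define $\ell^S$ of a space by using any finite spanning set.

The next lemma is a form of the theorem of Ru and Vojta on moving targets \cite{RV}. We recall the argument.

\begin{lemma}\label{lem:RV}
Let $V$ be a space, and for each $v\in S$ let $\cB_v$ be a basis of $V$. Then
$$\sum_{v\in S}\sum_{y\in\cB_v}\ell_v(y)+\dim V\cdot\ell^S(V)\geq0.$$
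\end{lemma}

\begin{proof}
We first prove the same statement for an $L$-subspace of $\cL$ with $L$-basis $z_1,\ldots,z_\rho$, the $\cB_v$ being $L$-bases. For $\rho=1$ it is the product formula. For $\rho\geq2$, write $\cB_v=\{L_{vj}(\mathbf z)\}_j$. Since $\log H(\mathbf z)=O(n)$ almost everywhere, a negative left-hand side would give the inequality of Theorem \ref{thm:subspace} almost everywhere, for some $\varepsilon>0$. One proper subspace would then contain $\mathbf z$ almost everywhere. This contradicts the independence of the $z_j$.

Now let $z_1,\ldots,z_\rho$ be an $\cF$-basis of $V$. Let $E\subset\cF$ be the finite set of coordinates of all elements of all the $\cB_v$. Let $T_t$ be the $L$-span of the products of at most $t$ elements of $E$, and let $\kappa_t=\dim_LT_t$. As $\kappa_t$ grows at most polynomially, $\liminf\kappa_{t+1}/\kappa_t=1$.

Consider the $L$-space $\bigoplus_jT_{t+1}z_j$. The products $ay$, with $a$ in an $L$-basis of $T_t$ and $y\in\cB_v$, are $L$-independent elements of it, and $\ell_v(ay)=\ell_v(y)$. Complete them to an $L$-basis by $\rho(\kappa_{t+1}-\kappa_t)$ elements $a'z_j$ with $a'\in T_{t+1}$. The first part gives
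$$\kappa_t\sum_{v\in S}\sum_{y\in\cB_v}\ell_v(y)+O(\kappa_{t+1}-\kappa_t)+\rho\kappa_{t+1}\ell^S(V)\geq0.$$
Divide by $\kappa_t$ and let $\kappa_{t+1}/\kappa_t\to1$.
\end{proof}

Write $\Gamma=\Gamma_{\rm tors}\times\Gamma_0$ with $\Gamma_0\cong\Z^s$, and let $[\gamma]\in\Gamma_0$ be the projection of $\gamma\in\Gamma$. Then $\cF\gamma^n=\cF[\gamma]^n$. Put $c=\log C$. If a finite set $Y\subset\Gamma_0$ contains two distinct elements $g',g''$, then the product formula and the inequality $H^*\leq H$ give
\begin{equation}\label{eq:gap}
\sum_{v\in S}\max_{g\in Y}\log|g|_v\geq h(g'/g'')\geq c.
\end{equation}

The elements $g^n$ with $g\in\Gamma_0$ are linearly independent over $\cF$ (compare \cite[Proposition 2.2]{KMN}). Otherwise, take a minimal dependent family, indexed by $Y$. For each $v$, form a basis of its span by omitting a $g\in Y$ with $|g|_v$ maximal. Lemma \ref{lem:RV} then contradicts \eqref{eq:gap}. Hence $R$ is a ring of Laurent polynomials in $s$ variables over $\cF$, and in particular a unique factorization domain.

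For a space $W$, let $\pi:W\otimes R\to\cL$ be the multiplication map, and let $WR$ be its image. We call $W$ \emph{free} if $\pi$ is injective, that is, if
$$WR=\bigoplus_{g\in\Gamma_0}Wg^n.$$
Subspaces of a free space, and its multiples by elements of $\cL^*$, are free. Suppose that $W$ is not free but has a free subspace of codimension one. Then $\ker\pi$ is a saturated submodule of rank one, so by unique factorization $\ker\pi=Ra$ for some $a\neq0$.

Given a basis $z_1,\ldots,z_\rho$ of $W$, we call the elements $z_j\otimes g^n$ with $g\in\Gamma_0$ \emph{monomials}. A \emph{system} in $W\otimes R$ consists of such a basis, a total order on the monomials that is invariant under multiplication by every $g^n$, and elements $a_1,\ldots,a_\rho\in W\otimes R$ such that the leading monomial of $a_j$ is $z_j\otimes g_j^n$ for some $g_j\in\Gamma_0$.

\begin{proposition}\label{prop:main}
Let $W$ be a space of dimension $\rho$. For each $v\in S$, let $a_{v1},\ldots,a_{v\rho}$ be a system, with leading monomials $z_{vj}\otimes g_{vj}^n$. Assume either that $W$ is free, or that $\ker\pi=Ra$ with $a\neq0$ and $a$ belongs to each of these systems. Put $\rho'=\rho$ in the first case and $\rho'=\rho-1$ in the second. Then
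$$\sum_{v\in S}\sum_{j=1}^\rho\log|g_{vj}|_v\leq\sum_{v\in S}\sideset{}{'}\sum_{j}\ell_v(\pi(a_{vj}))+\rho'\ell^S(W),$$
where the prime on the sum means that the term with $a_{vj}=a$ is omitted in the second case.
\end{proposition}

\begin{proof}
Let $B_t\subset\Gamma_0$ correspond to $[-t,t]^s\cap\Z^s$, and put
$$U_t=\bigoplus_{g\in B_t}W\otimes g^n,\qquad\Psi_{vj}=\{\psi\in\Gamma_0:\ \psi^na_{vj}\in U_t\}.$$
We have $g_{vj}\Psi_{vj}\subset B_t$, and $B_{t-b}\subset\Psi_{vj}$ for some constant $b$. So $|\Psi_{vj}|/|B_t|\to1$ as $t\to\infty$.

Fix $v$. For $g\in B_t$ and $1\leq j\leq\rho$, let
$$u_{vjg}=\begin{cases}(g/g_{vj})^na_{vj}&\text{if }g/g_{vj}\in\Psi_{vj},\\ z_{vj}\otimes g^n&\text{otherwise.}\end{cases}$$
The leading monomial of $u_{vjg}$ is $z_{vj}\otimes g^n$, so these elements form a basis of $U_t$. If $W$ is free, their images form a basis of $\pi(U_t)$.

In the second case, let $j(v)$ be the index with $a_{vj(v)}=a$. The set $\Psi=\Psi_{vj(v)}$ does not depend on $v$. For non-zero $\varphi\in R$, the largest exponent of any one variable in $\varphi a$ is the sum of its largest exponents in $\varphi$ and in $a$. The same holds for the smallest exponents. Hence $U_t\cap\ker\pi$ is spanned by the $\psi^na$ with $\psi\in\Psi$. We discard these elements from our basis. The images of the remaining ones form a basis of $\pi(U_t)$.

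For each element that is kept,
$$\ell_v(\pi(u_{vjg}))=\log|g|_v+\begin{cases}\ell_v(\pi(a_{vj}))-\log|g_{vj}|_v&\text{if }g/g_{vj}\in\Psi_{vj},\\ \ell_v(z_{vj})&\text{otherwise,}\end{cases}$$
and the second alternative occurs $o(|B_t|)$ times. Now sum over these elements and over $v\in S$. By the product formula, the terms $\log|g|_v$ add up to $0$ in the first case. In the second case they add up to
$$-\sum_{v\in S}\sum_{\psi\in\Psi}\log|\psi g_{vj(v)}|_v=-|\Psi|\sum_{v\in S}\log|g_{vj(v)}|_v.$$
Moreover, $\ell^S(\pi(U_t))=\ell^S(W)$ and $\dim\pi(U_t)/|B_t|\to\rho'$. Apply Lemma \ref{lem:RV} to $\pi(U_t)$, divide by $|B_t|$, and let $t\to\infty$.
\end{proof}

The elements $z_j\otimes1$ form a system for any invariant order. We call it the \emph{trivial system}. Given a system and an element $a\neq0$ with leading monomial $z_j\otimes g^n$, we \emph{insert} $a$ by replacing the $j$-th element of the system with $a$. For each $v\in S$, fix a translation-invariant total order $\prec_v$ on $\Gamma_0$ that compares $|g|_v$ first and breaks ties lexicographically. The \emph{$v$-order} on the monomials $z_j\otimes g^n$ compares $g$ by $\prec_v$ first, and then $j$.

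\begin{lemma}\label{lem:free}
A space $W$ is free if it has a basis $z_1,\ldots,z_\rho$ with
$$\sum_{v\in S}\sum_{j=1}^\rho\ell_v^+(z_j)+\rho\,\ell^S(W)^+<c.$$
\end{lemma}

\begin{proof}
Suppose not. The hypothesis passes to subsets of the basis, and spaces of dimension one are free. So we may assume that $z_1,\ldots,z_{\rho-1}$ span a free space, and then $\ker\pi=Ra$. The set $Y$ of $g\in\Gamma_0$ occurring in $a$ has at least two elements, because the $z_j$ are independent. At each $v$, insert $a$ into the trivial system with the $v$-order. Proposition \ref{prop:main} gives $\sum_v\max_{g\in Y}\log|g|_v<c$, contrary to \eqref{eq:gap}.
\end{proof}

\section{The Main Technical Results for Theorem \ref{thm:A} and Theorem \ref{thm:B}}\label{sec:technical}

We begin with the lemma responsible for the logarithm in Theorem \ref{thm:B}. It makes no assumption on the algebraic relations among the $\xi_i$.

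\begin{lemma}\label{lem:growth}
Let $\xi_1,\ldots,\xi_m\in\cL$, and let $N\in\N$ satisfy $2^N\geq m+1$. Let $X(b,j)$ be the set of products $\xi^{\mathbf a}=\xi_1^{a_1}\cdots\xi_m^{a_m}$ with $0\leq a_i\leq b$ and $|\mathbf a|=\sum a_i\leq j$. Let $\phi_b(j)$ be the dimension of its span. Then there is $j\geq0$ with
$$\phi_N(j+1)\leq4\phi_{N-1}(j).$$
\end{lemma}

\begin{proof}
Order the exponent vectors first by $|\mathbf a|$ and then lexicographically. For a box $Q=\prod_i\{0,\ldots,b_i\}$, call $\mathbf a\in Q$ \emph{standard} if $\xi^{\mathbf a}$ is not in the span of the $\xi^{\mathbf a'}$ with $\mathbf a'\in Q$ and $\mathbf a'<\mathbf a$. Let $Z(Q)$ be the sum of $2^{-|\mathbf a|}$ over the standard $\mathbf a$. For $Q=\{0,\ldots,b\}^m$, exactly $\phi_b(j)$ standard vectors satisfy $|\mathbf a|\leq j$. Hence
$$\sum_{j\geq0}2^{-j}\phi_b(j)=2Z(\{0,\ldots,b\}^m).$$

Let $Q'$ be obtained from $Q$ by raising one bound $b_i$ from $N-1$ to $N$. We claim that
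\begin{equation}\label{eq:step}
Z(Q')\leq\Big(1+\frac1{2^{N+1}-2}\Big)Z(Q).
\end{equation}
Fix all the exponents except $a_i$. Let $I\subset\{0,\ldots,N-1\}$ and $I'\subset\{0,\ldots,N\}$ be the sets of values of $a_i$ that give standard vectors for $Q$ and for $Q'$ respectively. A relation within $Q$ is a relation within $Q'$, and so is its product with $\xi_i$. Therefore $a\in I'$ implies $a\in I$ if $a<N$, and it implies $a-1\in I$ if $a>0$.

If $I'$ omits a value $a^*$, send $a\in I'$ to $a$ when $a<a^*$, and to $a-1$ when $a>a^*$. This is an injection into $I$, and it shows that $\sum_{a\in I'}2^{-a}\leq\sum_{a\in I}2^{-a}$. If $I'$ omits nothing, then neither does $I$, and the ratio of these two sums is exactly the factor in \eqref{eq:step}. This proves the claim.

That factor is at most $1+1/(2m)$. Applying \eqref{eq:step} to each coordinate in turn, we get
$$\sum_{j\geq0}2^{-j}\phi_N(j+1)\leq2\sum_{j\geq0}2^{-j}\phi_N(j)\leq2\sqrt e\sum_{j\geq0}2^{-j}\phi_{N-1}(j).$$
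Since $2\sqrt e<4$, the lemma follows.
\end{proof}

\subsection{A setup for both theorems}\label{subsec:setup}
We refer to the hypotheses of Theorem \ref{thm:A} as Case A, and to those of Theorem \ref{thm:B} as Case B. Let $\cI$ be any infinite subset of $\cM$. For each of its elements, choose $\bx$ and $(\lambda_{ij})$ as in the theorem, and an integer $p$ nearest to $\sum q_i\alpha_i^n$. In both cases $M(\bx)<C^n$. By Northcott's theorem, $n$ therefore has finite fibres on $\cI$. We use the notation of Section \ref{sec:subspace}, where in Case A we take $S$ to contain the places above $P$.

The families $x_j$, $q_i$ and $p$ define elements of $\cL$, and the $\lambda_{ij}$ define elements of $\cF$. Put
$$A=\sum_{i=1}^kq_i\alpha_i^n,\qquad\Lambda=A-p,\qquad\Xi=\{\sigma(x_j):\ \sigma\in G,\ 1\leq j\leq r\}\subset\cL.$$
Then $|\Xi|=m(\bx)$ almost everywhere. The span $V$ of $\Xi$ is $G$-stable and contains the non-zero elements $q_i$. For $v\in S$ put $\mu_v=\sum_{\xi\in\Xi}\ell_v^+(\xi)$, so that $\ell_v\leq\mu_v$ on $V$. Put also
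$$\mu'=\lim\frac1n\sum_{v\notin S}\sum_{\xi\in\Xi}\log^+|\xi|_v,\qquad
\mu=\mu'+\sum_{v\in S}\mu_v=\lim\frac{\log M(\bx)}n.$$

For each archimedean $v$, choose $\sigma_v\in G$ and $d_v>0$ such that $|\sigma_v(z)|_v=|z|^{d_v}$ for all $z\in L$. Then
$$\ell_v(\sigma_v(z))=d_v\ell(z)\quad(z\in\cL),\qquad\sum_{v\mid\infty}d_v=1.$$
For finite $v$ put $d_v=0$.

We now choose two finite sets $X_0,X_1\subset\cL$.
\begin{itemize}
\item In Case A, let $X_0=\{1\}$ and $X_1=\Xi$.
\item In Case B, apply Lemma \ref{lem:growth} to the elements of $\Xi$, and let $X_0=X(N-1,j)$ and $X_1=X(N,j+1)$.
\end{itemize}
Their spans $W_0$ and $W_1$ are $G$-stable, and $VW_0\subset W_1$. Fix bases $w_1,\ldots,w_{r_0}\in X_0$ of $W_0$ and $y_1,\ldots,y_{r_1}\in X_1$ of $W_1$.

Put $\nu=\ell^S(X_0\cup X_1)$. It is non-negative because $1\in X_0$. Since $p$ is a family of rational integers,
\begin{equation}\label{eq:nu}
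\ell^S(W)\leq\nu\quad\text{for every space }W\subset W_1R+pW_0R.
\end{equation}
Finally, put
$$\omega=\sum_{v\in S}\Big(\sum_{i=1}^{r_0}\ell_v^+(w_i)+\sum_{i=1}^{r_1}\ell_v^+(y_i)\Big)+(r_0+r_1)\nu.$$

\begin{lemma}\label{lem:omega}
We have $\omega<c$ and $r_0\ell(\Lambda)+\omega<0$; in particular $\ell(\Lambda)<0$. The space $W_1$ is free. In Case B, the span $W_2$ of the products $\xi^{\mathbf a}$ with all $a_i\leq2N-1$ is also free, and
\begin{equation}\label{eq:caseB}
r_1\leq4r_0,\qquad\ell(\Lambda)+6N\mu<0.
\end{equation}
\end{lemma}

\begin{proof}
In Case A we have $r_0=1$, $r_1\leq|\Xi|$, $\nu\leq\mu'$ and $\nu\leq\lim n^{-1}\log D_P(\bx)$. Hence
$$\omega\leq\sum_{v\in S}\mu_v+(1+|\Xi|)\nu\leq\lim\frac1n\log\big(M(\bx)D_P(\bx)^{m(\bx)}\big).$$
So \eqref{eq:A} gives $\omega+\max\{\ell(\Lambda),-c\}\leq\log\theta<0$.

In Case B, Lemma \ref{lem:growth} and \eqref{eq:B} give \eqref{eq:caseB} and $6N(2N)^m\mu<c$. A product $\xi^{\mathbf a}$ with all $a_i\leq b$ satisfies $\ell_v^+\leq b\mu_v$, and a set of such products satisfies $\ell^S\leq b\mu'$. Thus $\omega\leq(r_0+r_1)N\mu$. This is at most $5r_0N\mu$, and also at most $2(N+1)^mN\mu\leq(2N)^{m+1}\mu<c$. The two inequalities for $\omega$ follow.

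In both cases Lemma \ref{lem:free} applies to $W_1$, since $\omega<c$. In Case B it also applies to $W_2$, since $\dim W_2\leq(2N)^m$ and $(2N)^m(2N-1)\mu<c$.
\end{proof}

\subsection{The nearest integer as a power sum}

\begin{proposition}\label{prop:powersum}
There is a non-zero $G$-invariant $w\in W_0$ such that $pw\in W_1R$.
\end{proposition}

\begin{proof}
The set $U=\{w\in W_0:\ pw\in W_1R\}$ is a $G$-stable $\cF$-subspace. If $0\neq w\in U$, then $\sum_{\sigma\in G}\sigma(zw)$ is a $G$-invariant element of $U$ for every $z\in L$. It is non-zero for some $z$, because the matrix of conjugates of a $\Q$-basis of $L$ is invertible. So it suffices to show that $U\neq0$.

Suppose that $U=0$. Then $y_1,\ldots,y_{r_1},pw_1,\ldots,pw_{r_0}$ are linearly independent. Also $\Lambda\neq0$, since $AW_0\subset W_1R$. Let $j$ be the least index for which the span $W$ of $y_1,\ldots,y_{r_1},pw_1,\ldots,pw_j$ is not free, and let $j=r_0$ if there is no such index. Since $W_1$ is free, $j\geq1$.

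For $v\in S$, order the monomials so that those involving some $pw_i$ exceed those involving some $y_i$, and use the $v$-order within each of the two kinds. Define a system as follows. At a finite $v$, take the trivial system. At an archimedean $v$, take the $y_i\otimes1$ together with the elements $pw_i\otimes1-b_{vi}$, where $b_{vi}\in W_1\otimes R$ has image $\sigma_v(A)w_i$. The image of $pw_i\otimes1-b_{vi}$ is $-\sigma_v(\Lambda)w_i$. Thus, at every $v\in S$, the element with leading monomial $pw_i\otimes1$ has an image satisfying
$$\ell_v\leq d_v\ell(\Lambda)+\ell_v(w_i).$$

If $W$ is free, then $j=r_0$. Proposition \ref{prop:main} and \eqref{eq:nu} give $0\leq r_0\ell(\Lambda)+\omega$, contrary to Lemma \ref{lem:omega}.

Otherwise $\ker\pi=Ra$, by the minimality of $j$. Let $Y$ be the set of $g\in\Gamma_0$ such that some $pw_i\otimes g^n$ occurs in $a$. It is non-empty because $W_1$ is free. Insert $a$ into each of the systems above. As $\ell(\Lambda)<0$, Proposition \ref{prop:main} gives
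$$\sum_{v\in S}\max_{g\in Y}\log|g|_v\leq\omega<c.$$
By \eqref{eq:gap}, $Y$ consists of a single element $g$. Hence $a\equiv pw\otimes g^n$ modulo $W_1\otimes R$ for some non-zero $w\in W_0$. Now $\pi(a)=0$ shows that $w\in U$, a contradiction.
\end{proof}

Fix such a $w$. The space $W'=w^{-1}W_1$ is free and $G$-stable, and it contains $V$. Every $z\in W'R$ has a unique decomposition $z=\sum_{g\in\Gamma_0}z_g$ with $z_g\in W'g^n$. This applies to $p$, $A$ and $\Lambda$, and we have $\Lambda_g=A_g-p_g$. By uniqueness,
\begin{equation}\label{eq:galois}
\sigma(p_g)=p_{[\sigma(g)]}\qquad(\sigma\in G).
\end{equation}
By non-degeneracy the $[\alpha_i]$ are distinct. So $A_g=q_i\alpha_i^n$ if $g=[\alpha_i]$, and $A_g=0$ if $g$ is none of the $[\alpha_i]$. We shall also use the bound $\ell_v(w)\leq\sum_i\ell_v^+(w_i)$.

\begin{proposition}\label{prop:integral}
If $p_g\neq0$, then $g$ is an algebraic integer.
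\end{proposition}

\begin{proof}
Suppose not. Then $\sum_{v\in S,\,v\nmid\infty}\log^+|g|_v=\log H^*(g)\geq c$. Start from the trivial systems in $W_1\otimes R$, with the basis $(y_i)$ and the $v$-orders. At each finite $v$ with $|g|_v>1$, insert the preimage of $pw$. Its leading monomial involves some $g_v$ with $|g_v|_v\geq|g|_v$, and $\ell_v(pw)\leq\ell_v(w)$. Proposition \ref{prop:main} gives $c\leq\omega$, contrary to Lemma \ref{lem:omega}.
\end{proof}

\begin{proposition}\label{prop:small}
If $\Lambda_g\neq0$, then $|g|<1$ and $\ell(\Lambda_g)<0$.
\end{proposition}

\begin{proof}
We may assume $\Lambda\neq0$. Start again from the trivial systems in $W_1\otimes R$. At an archimedean $v$, order the monomials $y_i\otimes g^n$ by the weight $\log|g|_v+\ell_v^+(y_i)$, and break ties by the $v$-order. Insert the preimage of $\sigma_v(w\Lambda)=w\sigma_v(\Lambda)$. Let $y_{i(v)}\otimes g_v^n$ be its leading monomial, and let $t_v$ be the weight of this monomial. Apply Proposition \ref{prop:main} and add $\sum_{v\mid\infty}\ell_v^+(y_{i(v)})$ to both sides. This gives
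$$\sum_{v\mid\infty}t_v\leq\ell(\Lambda)+\omega.$$

If $\Lambda_g\neq0$, then $\sigma_v(w\Lambda_g)$ is a non-zero $\cF$-linear combination of elements $y_i[\sigma_v(g)]^n$ of weight at most $t_v$. So both $d_v\log|g|$ and $d_v\ell(w\Lambda_g)$ are at most $t_v$. Summing over the archimedean $v$, we obtain
\begin{equation}\label{eq:first}
\max\{\log|g|,\ \ell(w\Lambda_g)\}\leq\ell(\Lambda)+\omega\qquad\text{whenever }\Lambda_g\neq0.
\end{equation}
In Case A we have $r_0=1$ and $w\in\cF^*$. The right-hand side is then negative by Lemma \ref{lem:omega}, and the proof is complete.

Assume now that we are in Case B. Put $\tau=\max\{\log|g|:\ \Lambda_g\neq0\}$. By \eqref{eq:first}, $\tau<c$.

Suppose that $g\neq1$ and $p_g\neq0$. By Proposition \ref{prop:integral}, $g$ is an algebraic integer, and it is not a root of unity. So some $\sigma\in G$ satisfies $\log|\sigma(g)|\geq h(g)\geq c>\tau$. Then $\Lambda_{[\sigma(g)]}=0$, and hence $p_{[\sigma(g)]}=A_{[\sigma(g)]}\in V\sigma(g)^n$. In view of \eqref{eq:galois}, this proves that
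\begin{equation}\label{eq:inV}
p_g,\ \Lambda_g\in Vg^n\qquad\text{for all }g\neq1.
\end{equation}

The remaining component $\eta=p_1$ is $G$-invariant, and
$$\eta=p-\sum_{g\neq1}p_g=A_1-\Lambda+\sum_{g\neq1}\Lambda_g.$$
At a finite $v$, use the first expression and Proposition \ref{prop:integral}. At an archimedean $v$, apply $\sigma_v$ to the second expression. With \eqref{eq:inV}, we find
\begin{equation}\label{eq:eta}
\ell_v(\eta)\leq\mu_v+d_v\tau^+\qquad(v\in S).
\end{equation}

Let $W=W_1+\eta W_0$. Its dimension is at most $5r_0$. Since $w\eta\in W_1$, we have $wW\subset W_2$, so $W$ is free. The first expression for $\eta$ shows that $W\subset W_1R+pW_0R$. Hence $\ell^S(W)\leq\nu\leq N\mu'$. The generators of $W$ satisfy
$$\ell_v(y_i)\leq N\mu_v,\qquad\ell_v(\eta w_i)\leq N\mu_v+d_v\tau^+,$$
by \eqref{eq:eta} and the bound $\ell_v(w_i)\leq(N-1)\mu_v$.

At a finite $v$, take the trivial system on a basis of $W$ chosen among these generators. At an archimedean $v$, use \eqref{eq:inV} and $\Lambda_1=A_1-\eta$ to write $\sigma_v(\Lambda)=\sum_gb_gg^n$ with $b_g\in V+\cF\eta\subset W'$. Let $g_v$ now denote the $\prec_v$-largest $g$ with $b_g\neq0$, so that $\log|g_v|_v=d_v\tau$. The $r_0$ elements $b_{g_v}w_i$ of $W$ are independent. Complete them to a basis of $W$ by some of the generators, of which at most $r_0$ have the form $\eta w_i$. For the $v$-order, the element $\sum_gb_gw_i\otimes g^n$ has leading monomial $b_{g_v}w_i\otimes g_v^n$. Its image $\sigma_v(\Lambda)w_i$ satisfies $\ell_v\leq d_v\ell(\Lambda)+N\mu_v$. These $r_0$ elements, together with $z\otimes1$ for the other basis vectors $z$, form a system.

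Proposition \ref{prop:main} now gives
$$r_0\tau\leq r_0\ell(\Lambda)+5r_0N\mu+r_0\tau^+.$$
By \eqref{eq:caseB}, it follows that $\min\{\tau,0\}\leq\ell(\Lambda)+5N\mu<-\mu$. Hence $\tau<-\mu\leq0$. In particular $\Lambda_1=0$, so \eqref{eq:inV} applies to every non-zero $\Lambda_g$. Each $\xi\in\Xi$ satisfies $|\xi|\leq M(\bx)$, so $\ell\leq\mu$ on $V$. Therefore $\ell(\Lambda_g)\leq\mu+\tau<0$.
\end{proof}

\section{Proof of Theorem \ref{thm:A} and Theorem \ref{thm:B}}

Suppose that the set $\cI$ of elements of $\cM$ violating one of (i)--(iv) is infinite, and apply Section \ref{sec:technical} to it. We show that (i)--(iv) hold almost everywhere on $\cI$, which is a contradiction. Only the image of $\sigma\in G_{\Q}$ in $G$ matters, so there are finitely many conditions to check.

Since $|\alpha_i|\geq1$, Proposition \ref{prop:small} gives $\Lambda_{[\alpha_i]}=0$, that is, $p_{[\alpha_i]}=q_i\alpha_i^n$. By \eqref{eq:galois},
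\begin{equation}\label{eq:components}
p_{[\sigma(\alpha_i)]}=\sigma(q_i\alpha_i^n)\neq0\qquad(\sigma\in G,\ 1\leq i\leq k).
\end{equation}
The non-zero $p_g$ are pairwise distinct, because they lie in different summands of a direct sum.

\subsection{Proof of Property (i)}
Let $p_g\neq0$. By Proposition \ref{prop:integral}, $g$ is a non-zero algebraic integer, so $|\sigma(g)|\geq1$ for some $\sigma\in G$. Proposition \ref{prop:small} gives $A_{[\sigma(g)]}=p_{[\sigma(g)]}\neq0$. Hence $[\sigma(g)]$ is one of the $[\alpha_i]$. Together with \eqref{eq:components}, this shows that the non-zero $p_g$ are exactly the distinct conjugates of the $q_i\alpha_i^n$, and that the $q_i\alpha_i^n$ are distinct. The sum of these conjugates is the integer $p$. A conjugate $p_g$ that is not among the $q_i\alpha_i^n$ has $A_g=0$, so it equals $-\Lambda_g$. By Proposition \ref{prop:small}, $\ell(p_g)<0$, and so $|p_g|<1$ almost everywhere.

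\subsection{Proof of Properties (ii), (iii) and (iv)}
Property (ii) follows from \eqref{eq:components} and Proposition \ref{prop:integral}, since $\alpha_i/[\alpha_i]$ is a root of unity.

By \eqref{eq:components}, the equality $\sigma(q_i\alpha_i^n)=q_j\alpha_j^n$ holds in $\cL$ if and only if $[\sigma(\alpha_i)]=[\alpha_j]$. This gives (iii).

Under the hypothesis of (iv), the element $g=[\sigma(\alpha_i)]$ satisfies $A_g=0$ and $p_g\neq0$. So $\Lambda_g\neq0$, and Proposition \ref{prop:small} gives $|\sigma(\alpha_i)|=|g|<1$. This completes the proof of both theorems. \qed

\section{Proof of Corollary \ref{cor:1} and Corollary \ref{cor:2}}

\subsection{Proof of Corollary \ref{cor:1}}
Take $\bx=(q_1,\ldots,q_k)$. If $\max h(q_i)<\delta n$, then
$$m(\bx)\leq dk,\qquad D_P(\bx)\leq M(\bx)\leq\prod_{i=1}^kH(q_i)^d<e^{dk\delta n}.$$
In case (a) we have $D_P(\bx)=1$ for a fixed $P$. The left-hand side of \eqref{eq:A} is then less than $\theta_1^n$, where $\theta_1=e^{dk\delta}\max\{\theta,1/C\}<1$. So Theorem \ref{thm:A} applies with $\theta_1$ in place of $\theta$. For the first bound in (b), apply it with $\theta_1=e^{dk(dk+1)\delta}\max\{\theta,1/C\}$. For the second bound, apply Theorem \ref{thm:B} with $m=dk$ and $\theta_1=e^{6Ndk\delta}\max\{\theta,1/C_{dk}\}$. \qed

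\subsection{Proof of Corollary \ref{cor:2}}
Property (ii) fails by hypothesis. So for $\delta<\delta_0$, finiteness follows from Corollary \ref{cor:1}(a).

For the converse, let $\beta_1,\ldots,\beta_d$ be an integral basis of $K$, and let $Q=\lceil e^{\delta_0n}\rceil$. Apply Dirichlet's box principle to the $dk$ real numbers $\beta_j\alpha_i^n$. We obtain integers $a_{ij}$, not all zero, with $|a_{ij}|\leq Q$, such that the numbers $q_i=\sum_ja_{ij}\beta_j$ satisfy
$$\Big\Vert\sum_{i=1}^kq_i\alpha_i^n\Big\Vert_{\Z}<Q^{-dk}\leq\theta^n,\qquad h(q_i)\leq\delta_0n+O(1).$$

It remains to see that no $q_i$ vanishes when $n$ is large. Otherwise there is a set $J\subset\{1,\ldots,k\}$ with $1\leq|J|<k$ that equals $\{i:\ q_i\neq0\}$ for infinitely many $n$. The number $C$ is also admissible for the tuple $(\alpha_i)_{i\in J}$, and $\delta_0<\log(1/\theta)/(d|J|)$. The finiteness statement, applied to this shorter tuple, gives a contradiction. \qed

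\end{document}
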